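\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\FP}{\mathrm{FPdim}}

\theoremstyle{plain}
\newtheorem{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

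\title[SubVOAs having group-like or solvable fusion]{Subalgebras of unitary vertex operator algebras having group-like or solvable fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a unitary strongly regular vertex operator algebra and let $U$ be a strongly regular subalgebra, not assumed to be compatible with the unitary structure. In this article, we prove that $U$ is conjugate to a unitary subalgebra if it has group-like fusion or, more generally, a nilpotent module category. The same holds for solvable module categories when the commutant of $U$ is strongly regular. This is an analogue of Mostow's theorem on self-adjoint groups, and it shows that unitarity is preserved by generalized orbifolds of solvable type. Using H\"ohn's decomposition, we then reduce the conjecture that every holomorphic vertex operator algebra is unitary to the case of real algebras with trivial weight one space. The conjecture itself is not settled.
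\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The classification of strongly regular holomorphic vertex operator algebras (VOAs) of central charge $24$ is now complete. When the weight one space is nonzero, such a VOA is determined by its weight one Lie algebra, which belongs to Schellekens' list (see \cite{EMS} and the references in \cite{La1}). The uniqueness of the moonshine VOA was proved very recently by Dong, Jiang, Jing and Ren \cite{DJJR}. All $71$ VOAs are unitary \cite{FLM,CGGH,La2}, but this is known only as a consequence of the classification. No comparable list is expected in higher central charge, and Carpi and Codogni have proposed the following.

\begin{conjecture}[{\cite[Conjecture 14.1]{CC}}]\label{conj}
Every strongly regular holomorphic VOA is unitary.
\end{conjecture}

The main general method for proving unitarity passes from a smaller VOA to a larger one. Carpi, Gaudio, Giorgetti and Hillier \cite{CGGH} showed that extensions of completely unitary VOAs are unitary. By \cite{OA}, this applies to every unitary strongly regular VOA. A generalized orbifold construction, however, has two steps: one first passes to a subVOA and then extends it in a different way. For the first step, one has to know whether a rational subVOA of a unitary VOA is unitary. The subVOA need not be stable under the antilinear involution, and then the restricted Hermitian form is not an invariant form on it.

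For Lie groups, the corresponding question is answered by a theorem of Mostow \cite{Mo}: a reductive algebraic subgroup of $GL_n(\C)$ is conjugate to a self-adjoint one. We prove a VOA analogue for subalgebras having group-like fusion, and for the larger classes of nilpotent and solvable module categories.

\begin{main}\label{M1}
Let $V$ be a strongly regular VOA with a unitary structure $\theta$ and let $U$ be a strongly regular subVOA of $V$. Assume one of the following.
\begin{enumerate}[{\rm (1)}]
\item $\Rep(U)$ is nilpotent; for example, $U$ has group-like fusion.
\item $\Rep(U)$ is solvable and $\Com_V(U)$ is strongly regular; the latter holds, for example, if $U$ is a full subVOA.
\end{enumerate}
Then $gU$ is $\theta$-stable for some $g\in\Aut(V)$. In particular, $U$ and $\Com_V(U)$ are unitary. If $\Aut(V)$ is finite, then $U$ itself is $\theta$-stable.
\end{main}

No positivity is assumed for the $U$-modules. Solvable module categories include those of lattice orbifolds by solvable groups and all those of Frobenius--Perron dimension $p^aq^b$ \cite{ENO}. Main Theorem~\ref{M1} implies that if two strongly regular VOAs share a full subVOA with solvable module category, then both are unitary or neither is (Corollary~\ref{orb}).

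Our application to Conjecture~\ref{conj} uses an idea of H\"ohn \cite{Ho}. Let $V$ be holomorphic, let $\h$ be a Cartan subalgebra of $V_1$ and let $W=\Com_V(\h)$. Then $W$ has group-like fusion, $W_1=0$, and $V$ is a simple current extension of $V_L\otimes W$ for an even lattice $L$. In central charge $24$, the VOAs $W$ for $V_1\neq0$ are orbifolds $V_{\Lambda_g}^{\hat g}$ of coinvariant sublattices of the Leech lattice, whose fusion was determined by Lam \cite{La1}. In general $W$ is unknown. Nevertheless, copies of $W$ can be glued along a quadratic residue code to give a holomorphic VOA with trivial weight one space, and Main Theorem~\ref{M1} carries unitarity from this VOA back to $W$.

\begin{main}\label{M2}
The following statements are equivalent.
\begin{enumerate}[{\rm (a)}]
\item Every strongly regular holomorphic VOA is unitary.
\item Every strongly regular holomorphic VOA $X$ which has a real form and satisfies $X_1=0$ is unitary.
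\item Every positive strongly regular VOA with a weakly group-theoretical module category is unitary.
\end{enumerate}
\end{main}

These results fall short of Conjecture~\ref{conj}: we do not prove statement (b). We also do not know whether Main Theorem~\ref{M1} holds for non-solvable module categories.

The proof of Main Theorem~\ref{M1} is an induction on the size of the fusion category $\cD$ generated by the $U$-modules in $V$. A grading of $\cD$ gives an automorphism of $V$, as in Miyamoto's construction of involutions \cite{Mi}, and we pass to its fixed points. If $\cD$ has no grading, we extend $U$ and $V$ simultaneously by a simple current. Both operations preserve the unitarity of $V$ and make $\cD$ smaller. The induction ends when $U$ is a tensor factor of $V$, and we show that a tensor factor is stable under every unitary structure.

The organization of this article is as follows. In Section 2, we review unitary structures and solvable fusion categories. In Section 3, we treat tensor factors. Main Theorem~\ref{M1} is proved in Section 4. In Section 5, we study H\"ohn's commutant and prove Main Theorem~\ref{M2}. In Section 6, we discuss some examples and the hypotheses.

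\section{Preliminary}

\subsection{Vertex operator algebras and subalgebras}

All VOAs are over $\C$, and $Y(a,z)=\sum_n a_nz^{-n-1}$. A VOA is \emph{strongly regular} if it is simple, self-dual, of CFT type, rational and $C_2$-cofinite. Such a VOA $U$ is finitely generated, and every weak $U$-module is a direct sum of irreducible ordinary modules \cite{ABD}. Its module category $\Rep(U)$ is modular \cite{Hu}. We say that $U$ has \emph{group-like fusion} if every irreducible module is a simple current.

We say that $U$ is \emph{positive} if every irreducible module other than $U$ has positive conformal weight. In this case, all categorical dimensions in $\Rep(U)$ are positive \cite{DLN}. Moreover, every connected \'etale algebra in $\Rep(U)$ defines a strongly regular extension of $U$, whose modules are the local modules of the algebra \cite{HKL,CKM1}.

By a \emph{subVOA} of $(V,\omega)$, we mean a vertex subalgebra $U$ with a conformal vector $e$ such that $U_n=U\cap V_n$ and $L(1)e=0$. It is \emph{full} if $e=\omega$. The commutant $U^c=\Com_V(U)$ is a subVOA with conformal vector $\omega-e$, and
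\begin{equation}\label{com}
U^c=\ker e_0
\end{equation}
by \cite{FZ}. In particular, $U^c$ depends only on $e$.

We will use the following results.

\begin{theorem}\label{known}
Let $U$ be a strongly regular VOA.
\begin{enumerate}[{\rm (1)}]
\item $U^G$ is strongly regular for every finite solvable $G<\Aut(U)$ \cite{CM}.
\item The Lie algebra $U_1$ is reductive \cite{DM1}. If $\h$ is a Cartan subalgebra, then the double commutant of $\h$ is a lattice VOA $V_L$, where $L$ is positive definite and $\C\otimes_\Z L=\h$ \cite{Ma}. In particular, $\h$ acts faithfully on $U$ by zero modes.
\end{enumerate}
\end{theorem}

\subsection{Unitary structures}

Let $V$ be strongly regular and let $(\cdot,\cdot)$ be the invariant bilinear form with $(\1,\1)=1$.

\begin{definition}[cf.\ \cite{CKLW}]
A \emph{unitary structure} on $V$ is an antilinear VOA automorphism $\theta$ such that $\theta^2=1$ and $\langle u,v\rangle=(\theta u,v)$ is positive definite. We call $V$ \emph{unitary} if it has a unitary structure.
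\end{definition}

For a quasi-primary vector $a\in V_d$ and for $g\in \Aut(V)$, the adjoints with respect to $\langle\cdot,\cdot\rangle$ are
\begin{equation}\label{adj}
(a_n)^*=(-1)^d(\theta a)_{2d-2-n},\qquad g^*=\theta g^{-1}\theta .
\end{equation}

Part (1) of the next lemma is known \cite{CKLW}, and part (2) is Cartan's fixed point theorem.

\begin{lemma}\label{cartan}
Let $V$ be strongly regular with a unitary structure $\theta$.
\begin{enumerate}[{\rm (1)}]
\item Every unitary structure on $V$ is of the form $g^{-1}\theta g$ with $g\in\Aut(V)$. If $\Aut(V)$ is finite, then $\theta$ is the only unitary structure.
\item Every finite subgroup $G<\Aut(V)$ commutes with some unitary structure. In particular, $V^G$ is unitary.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\theta'$ be another unitary structure and set $p=\theta\theta'\in\Aut(V)$. Since $\langle pu,v\rangle=(\theta'u,v)$, the operator $p$ is positive on each $V_n$. Its eigenspaces give a grading of $V$, so $p^t\in\Aut(V)$ for all $t\in\R$. From $\theta p\theta=p^{-1}$, we obtain $\theta'=p^{-1/2}\theta p^{1/2}$. If $p$ has finite order, then $p=1$.

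(2) Choose $N$ such that $V_{\le N}$ generates $V$. Then $\Aut(V)$ is an algebraic subgroup of $GL(V_{\le N})$ \cite{DG}, and it is self-adjoint by \eqref{adj}. Hence its unitary elements, which are the automorphisms commuting with $\theta$, form a maximal compact subgroup $K$. Every compact subgroup is conjugate into $K$ \cite{Mo}. If $gGg^{-1}<K$, then $G$ commutes with $g^{-1}\theta g$.
\end{proof}

\begin{theorem}[\cite{OA,CGGH,DRXZ}]\label{ext}
Let $U$ be a strongly regular VOA with a unitary structure $\theta$.
\begin{enumerate}[{\rm (1)}]
\item $U$ is positive.
\item If $U$ is a full subVOA of a strongly regular VOA $V$, then $\theta$ extends to a unitary structure on $V$.
\end{enumerate}
\end{theorem}

Here (1) is contained in \cite[Proposition 3]{DRXZ}. Assertion (2) is proved in \cite{CGGH} for completely unitary $U$, and complete unitarity is proved in \cite{OA}.

\subsection{Solvable fusion categories}

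A fusion category is \emph{nilpotent} if it is obtained from $\Vect$ by iterated group extensions. It is \emph{weakly group-theoretical} if it is Morita equivalent to a nilpotent one. It is \emph{solvable} if the groups can be taken to be cyclic of prime order. A braided nilpotent category is solvable. Fusion subcategories of nilpotent categories are nilpotent, and solvability passes to fusion subcategories and to de-equivariantizations \cite[Proposition 4.5]{ENO}.

The \emph{core} of a braided fusion category is the de-equivariantization of the centralizer of a maximal Tannakian subcategory.

\begin{theorem}[\cite{Na}]\label{core}
The core of a weakly group-theoretical braided fusion category is of the form $\mathcal{B}\boxtimes\mathcal{I}$, where $\mathcal{B}$ is pointed and $\mathcal{I}$ is $\Vect$ or an Ising category. In particular, the core is nilpotent.
\end{theorem}

\begin{lemma}\label{alt}
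Let $\cD\neq\Vect$ be a solvable braided fusion category. Then one of the following holds.
\begin{enumerate}[{\rm (1)}]
\item $\cD$ has a faithful grading by $\Z_p$ for some prime $p$.
\item $\cD$ contains an invertible object $J$ of prime order which has trivial self-braiding and centralizes $\cD$.
\end{enumerate}
If $\cD$ is nilpotent, then {\rm (1)} holds.
\end{lemma}

\begin{proof}
Since $\cD$ is braided, all its faithful gradings are by abelian groups. Thus (1) holds as soon as $\cD$ has a nontrivial faithful grading, and in particular if $\cD$ is nilpotent.

Suppose that (1) fails. Then $\cD$ is not nilpotent, so it differs from its core by Theorem~\ref{core}. Hence $\cD$ contains a Tannakian subcategory $\Rep(G)$ with $G\neq1$. The group $G$ is solvable \cite[Proposition 4.5]{ENO}, so it has a linear character $J$ of prime order. The self-braiding of $J$ is trivial. The double braiding of $J$ with a simple object is a scalar, and these scalars define a grading of $\cD$. This grading is trivial by assumption, so $J$ centralizes $\cD$.
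\end{proof}

\section{Tensor factors of a unitary VOA}

In this section, we prove the initial step of the induction.

\begin{proposition}\label{factor}
Let $V=U\otimes W$ be strongly regular, where $U$ is a strongly regular subVOA and $W=U^c$. Then $W$ is strongly regular, and every unitary structure $\theta$ on $V$ preserves $U$ and $W$.
\end{proposition}

\begin{proof}
It is clear that $W$ is simple, self-dual and of CFT type. It is $C_2$-cofinite because $V/C_2(V)=U/C_2(U)\otimes W/C_2(W)$. It is rational because the submodules of $U\otimes M$, for an admissible $W$-module $M$, are exactly the spaces $U\otimes M'$ with $M'$ a submodule of $M$.

Let $e$ be the conformal vector of $U$ and set $e'=\theta e$. We shall show that $e'=e$. Let $\z_U$ and $\z_W$ be the centers of the Lie algebras $U_1$ and $W_1$. The center of $V_1$ is the orthogonal sum $\z=\z_U\oplus\z_W$.

\medskip
\noindent\textbf{Step 1:} \emph{$\z_U$ is $\theta$-stable.}
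Clearly $\z$ is $\theta$-stable. By \eqref{adj}, the operator $a_0$ is skew-Hermitian for every $\theta$-fixed $a\in\z$. Therefore $\z$ acts semisimply on $V$, and every weight takes purely imaginary values on the $\theta$-fixed real form of $\z$. In particular, the kernel of every weight is $\theta$-stable.

Now consider the weights which occur in $U$. They vanish on $\z_W$, while $\z_U$ acts faithfully on $U$ by Theorem~\ref{known}. Hence their common kernel is $\z_W$. It follows that $\z_W$ and its orthogonal complement $\z_U$ are $\theta$-stable.

\medskip
\noindent\textbf{Step 2:} \emph{$e'\in U_2\oplus W_2$.}
We have $V_2=U_2\oplus(U_1\otimes W_1)\oplus W_2$. Write $e'=u+t+w$ accordingly. Since $V=\theta U\otimes\theta W$ and $e'$ is the conformal vector of $\theta U$, we have $a_0e'=0$ for every $a\in V_1=\theta U_1\oplus\theta W_1$. The operators $a_0$ preserve the three summands of $V_2$. Thus $t$ is invariant under $U_1\oplus W_1$, that is,
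\[
t=\sum_k x^k\otimes y^k,\qquad x^k\in\z_U,\quad y^k\in\z_W .
\]
Let $a\in\z_U$. By Step 1, $a\in\theta U_1$, and so $e'_1a=a$. On the other hand,
\[
u_1a\in U_1,\qquad w_1a=0,\qquad t_1a=-\sum_k(x^k,a)\,y^k\in W_1 .
\]
Comparing the $W_1$-components gives $\sum_k(x^k,a)y^k=0$. The bilinear form is non-degenerate on $\z_U$, so $t=0$.

\medskip
\noindent\textbf{Step 3:} \emph{$e'=e$.}
The operator $e_1$ is the grading operator of the factor $U$. It commutes with $u_1$ and $w_1$, and hence with $e'_1$. By \eqref{adj}, $e'_1=(e_1)^*$. Thus $e_1$ is a normal operator with real eigenvalues on each $V_n$, so it is self-adjoint. Since $x_1\omega=2x$ for every quasi-primary $x\in V_2$, the equality $e_1=e'_1$ gives $e=e'$.

Finally, $W=\ker e_0$ and $U=\ker(\omega-e)_0$, so both are $\theta$-stable.
\end{proof}

\section{SubVOAs having nilpotent or solvable fusion}

Let $V$ be strongly regular and let $U$ be a strongly regular subVOA with conformal vector $e$. Then $V$ is a direct sum of irreducible $U$-modules, possibly with infinite multiplicities.

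\begin{definition}
We denote by $\cD(U,V)$ the fusion subcategory of $\Rep(U)$ generated by the irreducible $U$-submodules of $V$.
\end{definition}

We now describe two ways of making $\cD(U,V)$ smaller.

\subsection{Passing to fixed points}

The following construction is due to Miyamoto \cite{Mi} when $U$ is a Virasoro VOA.

\begin{lemma}\label{grading}
Suppose that $\cD(U,V)=\bigoplus_{i\in\Z_p}\cD_i$ is a faithful grading. Then there is $\sigma\in\Aut(V)$ with $\sigma^p=1$ such that $V^\sigma$ contains $U$ and $U^c$, and $\cD(U,V^\sigma)\subset\cD_0$.
\end{lemma}

\begin{proof}
Set $f=\omega-e$. The operator $f_1=L(0)-e_1$ is semisimple and commutes with $U$. Hence we may write $V$ as a direct sum of irreducible $U$-modules $M$, on each of which $f_1$ acts as a scalar $d_M$. For three summands $M,N,P$, let $F(u,z)v$ be the $P$-component of $Y(u,z)v$, where $u\in M$ and $v\in N$. The commutator formula
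\[
[f_1,Y(u,z)]=zY(f_0u,z)+Y(f_1u,z)
\]
gives
\[
F(e_0u,z)=\partial_zF(u,z)+(d_M+d_N-d_P)z^{-1}F(u,z).
\]
Therefore $z^{d_M+d_N-d_P}F$ is an intertwining operator of $U$-modules. It vanishes unless $P$ occurs in $M\boxtimes N$.

Let $V^{(i)}$ be the sum of the summands which lie in $\cD_i$. By the above, $V=\bigoplus_iV^{(i)}$ is a grading of the vertex algebra $V$. Both $U$ and $U^c$ lie in $V^{(0)}$, and hence so does $\omega$. Let $\sigma$ act on $V^{(i)}$ by $\exp(2\pi\sqrt{-1}\,i/p)$. Then $\sigma$ is an automorphism with $V^\sigma=V^{(0)}$.
\end{proof}

\subsection{Extending by a simple current}

\begin{lemma}\label{current}
Assume that $V$ is unitary and that $U\otimes W$ is a full subVOA of $V$ for some strongly regular $W\subset U^c$. Let $J\in\cD(U,V)$ be an invertible object of prime order $p$ which has trivial self-braiding and centralizes $\cD(U,V)$. Then there are a unitary strongly regular VOA $V'\supset V$ and a strongly regular subVOA $U'\supset U$ of $V'$ with the following properties.
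\begin{enumerate}[{\rm (1)}]
\item $U'=\bigoplus_{k=0}^{p-1}J^k$ is a simple current extension of $U$.
\item Either $V'=V$, or $V'$ is a $\Z_p$-graded simple current extension of $V$.
\item $\cD(U',V')$ is a subcategory of the de-equivariantization of $\cD(U,V)$ by $\langle J\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
We regard $V$ as a commutative algebra in
\[
\Rep(U\otimes W)=\Rep(U)\boxtimes\Rep(W)
\]
and identify $\Rep(V)$ with its category of local modules \cite{HKL,CKM1}. The object $J\otimes W$ centralizes $V$. Hence the induced module $J_V=(J\otimes W)\boxtimes V$ is local, and it is an invertible $V$-module.

Induction preserves categorical dimensions, and $V$ is positive by Theorem~\ref{ext}. Thus $\dim J=\dim J_V=1$. Since the self-braiding of $J$ is trivial, its twist is trivial as well. Therefore $U'=\bigoplus_kJ^k$ is a simple current extension of $U$.

Because $U'\otimes W$ centralizes $V$, the object
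\[
B=(U'\otimes W)\boxtimes V=\bigoplus_{k=0}^{p-1}J_V^{\,k}
\]
is an \'etale algebra in $\Rep(V)$. It comes with an algebra homomorphism from $U'\otimes W$. There are two cases.

Suppose that $J_V\not\cong V$. Since $p$ is prime, the summands of $B$ are inequivalent, and $V'=B$ is a simple current extension of $V$. It is strongly regular because $V$ is positive, and it is unitary by Theorem~\ref{ext}.

Suppose that $J_V\cong V$. Then $B\cong V\times\cdots\times V$ as an algebra. We let $V'=V$ be one of the factors.

In both cases, we obtain a homomorphism $U'\otimes W\to V'$, which is injective by simplicity. Thus $U'$ is a subVOA of $V'$ with conformal vector $e$. In particular, $U'$ is of CFT type and $L(1)U'_1=0$, so it is self-dual. As a simple current extension of $U$, it is rational and $C_2$-cofinite \cite{Ya}.

Finally, every irreducible $U$-submodule of $V'$ has the form $J^k\boxtimes M$, where $M$ occurs in $V$. So it belongs to $\cD(U,V)$. Hence every irreducible $U'$-submodule of $V'$ is a $U'$-module in $\cD(U,V)$, which proves (3).
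\end{proof}

\subsection{The induction}

\begin{theorem}\label{induction}
Let $V$ be a unitary strongly regular VOA and let $U$ be a strongly regular subVOA. Assume one of the following.
\begin{enumerate}[{\rm (i)}]
\item $\cD(U,V)$ is nilpotent.
\item $\cD(U,V)$ is solvable, and $U\otimes W$ is full in $V$ for some strongly regular $W\subset U^c$.
\end{enumerate}
Then $U$ and $U^c$ are unitary and strongly regular.
\end{theorem}

\begin{proof}
Put $\cD=\cD(U,V)$. We use induction on the integer $\FP(\cD)$.

If $\cD=\Vect$, then $V$ is a direct sum of copies of $U$. Thus $V=U\otimes U^c$, and Proposition~\ref{factor} applies. Otherwise, we have one of the two cases of Lemma~\ref{alt}. Under hypothesis (i), we may assume that we are in the first case.

\medskip
\noindent\textbf{Case 1:} \emph{$\cD$ has a faithful $\Z_p$-grading.}
Let $\sigma$ be as in Lemma~\ref{grading}. The VOA $V^\sigma$ is strongly regular by Theorem~\ref{known} and unitary by Lemma~\ref{cartan}. The commutant of $U$ in $V^\sigma$ is still $U^c$. The pair $(U,V^\sigma)$ satisfies the same hypothesis as $(U,V)$, and
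\[
\FP\,\cD(U,V^\sigma)\le \FP(\cD)/p .
\]
The assertion follows by induction.

\medskip
\noindent\textbf{Case 2:} \emph{$\cD$ contains an object $J$ as in Lemma~\ref{alt}\,{\rm (2)}.}
Here hypothesis (ii) holds, so we may take $U'\subset V'$ as in Lemma~\ref{current}. The category $\cD(U',V')$ is solvable of dimension at most $\FP(\cD)/p$, and $U'\otimes W$ is full in $V'$. By induction, $U'$ and $C=\Com_{V'}(U')$ are unitary and strongly regular.

The VOA $U$ is the fixed point subVOA of an automorphism of $U'$ of order $p$. Hence $U$ is unitary by Lemma~\ref{cartan}. Since $U$ and $U'$ have the same conformal vector $e$, formula \eqref{com} gives $U^c=C\cap V$. If $V'=V$, we are done.

Otherwise, $V=(V')^\tau$ for an automorphism $\tau$ of order $p$. As $\tau$ fixes $e$, it preserves $C$, and $U^c=C^\tau$. This VOA is unitary by Lemma~\ref{cartan} and strongly regular by Theorem~\ref{known}.
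\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{M1}]
By Theorem~\ref{induction}, the full subVOA $U\otimes U^c$ is strongly regular and has a unitary structure which preserves both factors. By Theorem~\ref{ext}, it extends to a unitary structure $\theta'$ on $V$. By Lemma~\ref{cartan}, $\theta'=g^{-1}\theta g$ for some $g\in\Aut(V)$. Since $\theta'U=U$, the subVOA $gU$ is $\theta$-stable. If $\Aut(V)$ is finite, then $\theta'=\theta$.
\end{proof}

\begin{corollary}\label{orb}
Let $V$ and $\tilde V$ be strongly regular VOAs containing a common strongly regular full subVOA $U$ such that $\Rep(U)$ is solvable. If one of $U$, $V$, $\tilde V$ is unitary, then all three are unitary.
\end{corollary}

\begin{proof}
Main Theorem~\ref{M1} passes from $V$ or $\tilde V$ to $U$. Theorem~\ref{ext} passes from $U$ to $V$ and $\tilde V$.
\end{proof}

The $\theta$-stable conjugate is essentially unique. Let $K$ be the compact group of automorphisms commuting with $\theta$.

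\begin{corollary}
In the situation of Main Theorem~\ref{M1}, the $\theta$-stable conjugates of $U$ form a single $K$-orbit.
\end{corollary}

\begin{proof}
Suppose that $U$ and $gU$ are both $\theta$-stable. By \eqref{adj}, the positive automorphism $g^*g=\theta g^{-1}\theta g$ preserves $U$. So does its positive square root $p$. Then $k=gp^{-1}$ lies in $K$, and $kU=gU$.
\end{proof}

\section{Holomorphic VOAs and H\"ohn's commutant}

Let $V$ be a strongly regular holomorphic VOA and let $\h$ be a Cartan subalgebra of $V_1$. Set $W=\Com_V(\h)$, so that $\Com_V(W)=V_L$ by Theorem~\ref{known}. The VOA $W$ is strongly regular \cite{CKLR}, and $\Rep(W)$ is braid-reversed equivalent to $\Rep(V_L)$ \cite{CKM2}.

Thus $W$ has group-like fusion. Its irreducible modules $W^a$ are indexed by $A=L^*/L$, and
\[
V=\bigoplus_{a\in A}V_{a+L}\otimes W^a .
\]
The conformal weights of the $W^a$ modulo $\Z$ define a non-degenerate quadratic form $q$ on $A$. We denote its bilinear form by $(\cdot|\cdot)$. Since $\h$ is its own centralizer in $V_1$, we have $W_1=0$ (see \cite{Ho,La1} for this setting).

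\subsection{Positivity}

\begin{lemma}\label{positive}
The VOA $W$ is positive.
\end{lemma}

\begin{proof}
Let $\rho$ be the smallest conformal weight of the modules $W^a$, and let $m_a$ be the dimension of the weight $\rho$ subspace of $W^a$. Let $c$ be the central charge of $W$. The characters $\chi_a$ of the $W^a$ transform under $\tau\mapsto-1/\tau$ by the matrix
\[
S_{ab}=\varepsilon|A|^{-1/2}e^{-2\pi\sqrt{-1}(a|b)},\qquad \varepsilon=\pm1
\]
(cf.\ \cite{Hu,EMS}). Therefore
\[
0\le\lim_{y\to0^+}e^{-2\pi(c/24-\rho)/y}\chi_b(\sqrt{-1}y)
=\frac{\varepsilon}{\sqrt{|A|}}\sum_{a\in A}m_ae^{-2\pi\sqrt{-1}(a|b)}
\]
for all $b\in A$. Taking $b=0$ gives $\varepsilon=1$.

Thus the function $m$ has a non-negative Fourier transform, that is, it is positive definite. In particular, $m_a\le m_0$ for all $a$. This forces $\rho=0$, $m_0=1$ and $m_a\in\{0,1\}$. For a positive definite function, the set $\Sigma=\{a\mid m_a=m_0\}$ is a subgroup. It remains to show that $\Sigma=0$.

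The form $q$ vanishes on $\Sigma$. Hence $\hat W=\bigoplus_{a\in\Sigma}W^a$ is a simple VOA with no negative weights. Its weight zero space $\hat W_0=\bigoplus_{a\in\Sigma}\C x^a$ is a commutative associative algebra under the $(-1)$-product. This algebra is local by \cite{DM2}.

The vacuum coefficient of the product $W^a\times W^{-a}\to W$ gives a nonzero multiple of the pairing of $W^a$ with its contragredient module. Hence $(x^a)_{-1}x^{-a}\neq0$, and $x^a$ is a unit. Its $|\Sigma|$-th power is a nonzero scalar, because it lies in $W_0=\C\1$. In a finite dimensional local algebra over $\C$, such an element is itself a scalar. Thus $a=0$.
\end{proof}

\subsection{Gluing along a quadratic residue code}

\begin{lemma}\label{code}
Let $(A,q)$ be a non-degenerate finite quadratic space and let $d>0$. Then there are an integer $n$ and a totally singular subgroup $H<A^n$ of order $|A|^{n/2}$ such that every nonzero element of $H$ has more than $d$ nonzero coordinates.
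\end{lemma}

\begin{proof}
We use the $p$-adic quadratic residue codes of Calderbank and Sloane \cite{CS}. Choose a prime $\ell>d^2$ with $\ell\equiv-1\pmod{8|A|}$, and put $n=\ell+1$. Let $p$ be a prime dividing $|A|$, and denote the ring of $p$-adic integers by $R$. Then $p$ is a square modulo $\ell$, while $-1$ is not. Moreover, $-\ell$ is the square of a unit of $R$.

Over $R$ we have $x^\ell-1=(x-1)f(x)f^*(x)$. Here the roots of $f$ correspond to the quadratic residues modulo $\ell$, and the roots of $f^*$ are their inverses. The cyclic code generated by $(x-1)f(x)$ is a direct summand of $R^\ell$ of rank $(\ell-1)/2$. It is orthogonal to itself and to $(1,\dots,1)$.

Append a zero coordinate to this code and adjoin the vector $(1,\dots,1,\sqrt{-\ell})$. We obtain a direct summand $C_p<R^n$ of rank $n/2$ on which the standard bilinear form vanishes. Its reduction modulo $p$ is an extended quadratic residue code, whose minimum weight is at least $\sqrt{\ell}>d$ \cite[Chapter 16]{MS}.

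Let $A_p$ be the $p$-part of $A$ and set $H_p=A_p\otimes_RC_p<A_p^n$. This group has order $|A_p|^{n/2}$. For $a_j\in A_p$ and $c_j\in C_p$, we have
\[
q\Bigl(\sum_ja_j\otimes c_j\Bigr)=\sum_j(c_j\cdot c_j)\,q(a_j)+\sum_{j<k}(c_j\cdot c_k)(a_j|a_k)=0 .
\]
Every nonzero element of $H_p$ has a multiple of order $p$. Such a multiple lies in $A_p[p]\otimes(C_p/pC_p)$, so it has more than $d$ nonzero coordinates. Hence $H=\bigoplus_pH_p$ has the required properties.
\end{proof}

\begin{theorem}\label{embed}
Let $V$ and $W$ be as above. Then there is a strongly regular holomorphic VOA $X$ with $X_1=0$ and with a real form, which contains $W$ as a subVOA. If $X$ is unitary, then $V$ is unitary.
\end{theorem}

\begin{proof}
By Lemma~\ref{positive}, there is $h>0$ such that every $W^a$ with $a\neq0$ has conformal weight at least $h$. Take $H<A^n$ as in Lemma~\ref{code} with $d=1/h$. The simple current extension
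\[
Z=\bigoplus_{(a_1,\dots,a_n)\in H}W^{a_1}\otimes\cdots\otimes W^{a_n}
\]
is strongly regular and holomorphic \cite{EMS}. Every summand other than $W^{\otimes n}$ has conformal weight greater than $1$. Since $W_1=0$, we obtain $Z_1=0$.

Let $\bar Z$ be the complex conjugate of $Z$ and put $X=Z\otimes\bar Z$. Then $X$ is holomorphic with $X_1=0$. Exchanging the two factors is an antilinear involution of $X$, which defines a real form. The first tensor factor of $W^{\otimes n}$ is a subVOA of $X$ isomorphic to $W$.

Suppose that $X$ is unitary. Since $W$ has group-like fusion, it is unitary by Main Theorem~\ref{M1}. Lattice VOAs are unitary \cite{CKLW}, so $V_L\otimes W$ is a unitary full subVOA of $V$. Hence $V$ is unitary by Theorem~\ref{ext}.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{M2}]
It is clear that (c) implies (a) and that (a) implies (b). By Theorem~\ref{embed}, (b) implies (a).

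Assume (a), and let $U$ be a positive strongly regular VOA such that $\Rep(U)$ is weakly group-theoretical. Choose a maximal Tannakian subcategory $\Rep(G)$ of $\Rep(U)$. Its regular algebra defines a positive strongly regular extension $\tilde U$ with an action of $G$ such that $\tilde U^G=U$. The category $\Rep(\tilde U)$ is the core of $\Rep(U)$. By Theorem~\ref{core}, it is the product of a pointed category with $\Vect$ or with an Ising category.

The Witt classes of pointed and Ising categories have finite order \cite{DMNO}. Hence $\Rep(\tilde U^{\otimes n})$ contains a Lagrangian algebra for some $n$. This algebra defines a strongly regular holomorphic VOA, which contains $\tilde U$ as a subVOA and is unitary by (a). Since $\Rep(\tilde U)$ is nilpotent, $\tilde U$ is unitary by Main Theorem~\ref{M1}. Finally, $U=\tilde U^G$ is unitary by Lemma~\ref{cartan}. This proves (c).
\end{proof}

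\section{The moonshine VOA and some examples}

The module categories of lattice VOAs and of the Virasoro VOA $L(1/2,0)$ are nilpotent, and so are those of their tensor products. Thus Main Theorem~\ref{M1} applies to every Virasoro frame and to every family of mutually commuting Ising vectors in a unitary strongly regular VOA. One automorphism makes all members of such a family $\theta$-fixed, since a unitary structure on $L(1/2,0)^{\otimes n}$ preserves each factor by Proposition~\ref{factor}.

For the moonshine VOA $V^\natural$, we obtain an arithmetic consequence. Recall from \cite{FLM} that $V^\natural=\C\otimes_\Q V^\natural_\Q$, that the invariant form is positive definite on $V^\natural_\Q$, and that $\Aut(V^\natural)$ is the Monster.

\begin{corollary}
Let $U$ be a strongly regular subVOA of $V^\natural$ whose module category is nilpotent. Then $U$ is defined over a totally real number field with respect to $V^\natural_\Q$.
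\end{corollary}

\begin{proof}
Complex conjugation with respect to $V^\natural_\Q$ is the unique unitary structure on $V^\natural$. For a field automorphism $\gamma$ of $\C$, the subVOA $\gamma(U)$ is strongly regular and has the same fusion rules as $U$. So its module category is nilpotent. By Main Theorem~\ref{M1}, every $\gamma(U)$ is stable under complex conjugation.

Choose $N$ such that $U_{\le N}$ generates $U$. Then all Galois conjugates of the ratios of the Pl\"ucker coordinates of $U_{\le N}$ are real. Hence these ratios are totally real algebraic numbers, and they generate a field of definition for $U$.
\end{proof}

\begin{remark}
The strong regularity of $U$ cannot be omitted from Main Theorem~\ref{M1}. Let $\Lambda$ be the Leech lattice. Take $a\in\C\otimes_\Z\Lambda$ of norm $1$ which is not a multiple of a real vector. Then $\frac12a(-1)^2\1\in V_\Lambda^+\subset V^\natural$ generates a Virasoro subVOA of central charge $1$. This subVOA is not $\theta$-stable, although $\Aut(V^\natural)$ is finite.
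\end{remark}

\begin{remark}
We expect Main Theorem~\ref{M1} to hold for every strongly regular subVOA. Such a statement must use the assumption that $U$ is graded. Indeed, by the Urod construction of Bershtein, Feigin and Litvinov \cite{BFL}, the non-unitary minimal model $L(-22/5,0)$ is a non-graded vertex subalgebra of the unitary VOA $V_{A_1}$. Our induction stops when $\cD(U,V)$ has neither a grading nor a nontrivial invertible object, as happens for the Fibonacci category.
\end{remark}

\begin{thebibliography}{DMNO}

\bibitem[ABD]{ABD} T. Abe, G. Buhl and C. Dong, Rationality, regularity, and $C_2$-cofiniteness, Trans. Amer. Math. Soc. 356 (2004).

\bibitem[BFL]{BFL} M. Bershtein, B. Feigin and A. Litvinov, Coupling of two conformal field theories and Nakajima--Yoshioka blow-up equations, Lett. Math. Phys. 106 (2016).

\bibitem[CS]{CS} A. R. Calderbank and N. J. A. Sloane, Modular and $p$-adic cyclic codes, Des. Codes Cryptogr. 6 (1995).

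\bibitem[CM]{CM} S. Carnahan and M. Miyamoto, Regularity of fixed-point vertex operator subalgebras, arXiv:1603.05645.

\bibitem[CC]{CC} S. Carpi and G. Codogni, Vertex operator algebras, partition functions and Teichm\"uller modular forms, arXiv:2605.26972.

\bibitem[CGGH]{CGGH} S. Carpi, T. Gaudio, L. Giorgetti and R. Hillier, Haploid algebras in $C^*$-tensor categories and the Schellekens list, Comm. Math. Phys. 402 (2023).

\bibitem[CKLW]{CKLW} S. Carpi, Y. Kawahigashi, R. Longo and M. Weiner, From vertex operator algebras to conformal nets and back, Mem. Amer. Math. Soc. 254 (2018).

\bibitem[CKLR]{CKLR} T. Creutzig, S. Kanade, A. R. Linshaw and D. Ridout, Schur--Weyl duality for Heisenberg cosets, Transform. Groups 24 (2019).

\bibitem[CKM1]{CKM1} T. Creutzig, S. Kanade and R. McRae, Tensor categories for vertex operator superalgebra extensions, Mem. Amer. Math. Soc. 295 (2024).

\bibitem[CKM2]{CKM2} T. Creutzig, S. Kanade and R. McRae, Gluing vertex algebras, Adv. Math. 396 (2022).

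\bibitem[DMNO]{DMNO} A. Davydov, M. M\"uger, D. Nikshych and V. Ostrik, The Witt group of non-degenerate braided fusion categories, J. Reine Angew. Math. 677 (2013).

\bibitem[DG]{DG} C. Dong and R. L. Griess, Automorphism groups and derivation algebras of finitely generated vertex operator algebras, Michigan Math. J. 50 (2002).

\bibitem[DJJR]{DJJR} C. Dong, Z. Jiang, N. Jing and L. Ren, Uniqueness of the moonshine vertex operator algebra, arXiv:2612.27814.

\bibitem[DLN]{DLN} C. Dong, X. Lin and S.-H. Ng, Congruence property in conformal field theory, Algebra Number Theory 9 (2015).

\bibitem[DM1]{DM1} C. Dong and G. Mason, Rational vertex operator algebras and the effective central charge, Int. Math. Res. Not. (2004).

\bibitem[DM2]{DM2} C. Dong and G. Mason, Local and semilocal vertex operator algebras, J. Algebra 280 (2004).

\bibitem[DRXZ]{DRXZ} C. Dong, L. Ren, F. Xu and Y. Zhu, The equivalence of rationality and $C_2$-cofiniteness for unitary vertex operator algebras, arXiv:2612.44915.

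\bibitem[EMS]{EMS} J. van Ekeren, S. M\"oller and N. R. Scheithauer, Construction and classification of holomorphic vertex operator algebras, J. Reine Angew. Math. 759 (2020).

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik, Weakly group-theoretical and solvable fusion categories, Adv. Math. 226 (2011).

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, Vertex operator algebras and the Monster, Academic Press, 1988.

\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu, Vertex operator algebras associated to representations of affine and Virasoro algebras, Duke Math. J. 66 (1992).

\bibitem[H\"o]{Ho} G. H\"ohn, On the genus of the moonshine module, arXiv:1708.05990.

\bibitem[Hu]{Hu} Y.-Z. Huang, Rigidity and modularity of vertex tensor categories, Commun. Contemp. Math. 10 (2008).

\bibitem[HKL]{HKL} Y.-Z. Huang, A. Kirillov and J. Lepowsky, Braided tensor categories and extensions of vertex operator algebras, Comm. Math. Phys. 337 (2015).

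\bibitem[La1]{La1} C. H. Lam, Cyclic orbifolds of lattice vertex operator algebras having group-like fusions, Lett. Math. Phys. 110 (2020).

\bibitem[La2]{La2} C. H. Lam, Unitary forms for holomorphic vertex operator algebras of central charge $24$, Lett. Math. Phys. 113 (2023).

\bibitem[MS]{MS} F. J. MacWilliams and N. J. A. Sloane, The theory of error-correcting codes, North-Holland, 1977.

\bibitem[Ma]{Ma} G. Mason, Lattice subalgebras of strongly regular vertex operator algebras, in: Conformal field theory, automorphic forms and related topics, Springer, 2014.

\bibitem[Mi]{Mi} M. Miyamoto, Griess algebras and conformal vectors in vertex operator algebras, J. Algebra 179 (1996).

\bibitem[Mo]{Mo} G. D. Mostow, Self-adjoint groups, Ann. of Math. 62 (1955).

\bibitem[Na]{Na} S. Natale, The core of a weakly group-theoretical braided fusion category, Internat. J. Math. 29 (2018).

\bibitem[OA]{OA} OpenAI, Strongly rational unitary vertex operator algebras and conformal nets, preprint (2026), github.com/openai/math.

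\bibitem[Ya]{Ya} H. Yamauchi, Module categories of simple current extensions of vertex operator algebras, J. Pure Appl. Algebra 189 (2004).

\end{thebibliography}

\end{document}
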